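# Symmetry Operators of Arbitrary Order in the Minisuperspace Quantization of $f(T,B)$ Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetry operators of every finite order for the Wheeler–DeWitt equation of the teleparallel theory $f(T,B)=T+F(B)$, whose Lie point symmetries are known. We prove that a nontrivial operator of order $n$ forces the potential to solve a linear equation of hypergeometric type and of order at most $n$. Unless the potential is an exponential polynomial or has singularities with a rational exponent, a nontrivial operator exists if and only if there is one of order two. For all $F$ that are algebraic in powers, exponentials and the logarithm of $B$, we obtain the complete classification at every order. We also give exact wavefunctions for a model whose first symmetry operator has order three.

**Keywords:** Teleparallel gravity; quantum cosmology; higher-order symmetries; Wheeler–DeWitt equation

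## 1. Introduction

Teleparallel gravity describes the gravitational field by torsion. Its Lagrangian $T$ differs from the Ricci scalar by a divergence $B$, so the $f(T,B)$ theories contain both $f(T)$ and $f(R)$ gravity [2]. In the subfamily $T+F(B)$, homogeneous cosmology reduces to a point-like system for the scale factor and one scalar field [3]. Classical conservation laws of these theories were studied in [4,5].

Paliathanasis [1] wrote down the Wheeler–DeWitt (WdW) equation of this system and classified its Lie point symmetries. He found two families of potentials and built wavefunctions from the corresponding first-order operators. Quantum cosmology with the boundary term was developed further in [6–8]. To our knowledge, no result covers operators of arbitrary order for a general $F$.

The closest classifications concern the classical dynamics of a minimally coupled scalar field, which is locally equivalent to our system. The potentials with a linear or quadratic first integral on the Friedmann constraint are known [9–11]. For cubic integrals, Sokolov and Sorin [11] obtained a nonlinear equation for the potential and solved it in special cases. Post and Winternitz [12] derived a linear condition for integrals of any order that are conserved at all energies. There the leading coefficients are known in advance, whereas on a constraint they contain arbitrary functions. For an exponential potential the WdW equation is the Klein–Gordon equation, whose symmetries are known at all orders [13].

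In this work we place no bound on the order. A rescaling of the scale factor changes the effective Planck constant, so a symmetry operator comes in a family that depends on this constant. We show that the family can be chosen rational. One limit of it gives a linear equation for the potential, and the opposite limit gives a classical integral. Our results follow by combining the two.

Section 2 recalls the model. In Section 3 we derive the linear equation, state the classification and solve a model with a third-order operator. Section 4 treats the semi-classical limit and completes the proofs. Section 5 summarizes the results and the cases that remain open.

## 2. $f(T,B)$ cosmology

We take $f=T+F(B)$ with $F_{,BB}\neq0$, in vacuum, on a spatially flat FLRW spacetime with scale factor $a$ and lapse $N$. Put $\phi=F_{,B}$ and $V(\phi)=BF_{,B}-F$, so that $V_{,\phi\phi}=1/F_{,BB}$. The minisuperspace Lagrangian is [3]

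$$\mathcal L=-\frac6N a\dot a^2+\frac6N a^2\dot a\dot\phi-Na^3V(\phi).\tag{1}$$

We assume that $V$ is analytic and not identically zero. Operators have analytic, possibly complex, coefficients and need only be defined locally. An *exponential polynomial* is a finite linear combination of terms $\phi^je^{\lambda\phi}$, with integers $j\ge0$ and $\lambda\in\mathbb C$.

## 3. Wheeler–DeWitt equation

The WdW equation obtained from (1) in [1] is

$$\left(a\partial_a\partial_\phi+\partial_\phi^2-3a^6V(\phi)\right)\Psi=0.\tag{2}$$

With $u=6\ln a$, $v=6\ln a-6\phi$ and $x=u-v=6\phi$, it becomes

$$L\Psi\equiv\Psi_{uv}-W\Psi=0,\qquad W=e^uw(x),\qquad w=-V/12.\tag{3}$$

A common translation of $u$ and $v$ multiplies $W$ by a constant, so the normalization of $V$ plays no role. Equation (3) is also the WdW equation of a minimally coupled scalar field with potential proportional to $e^{3\phi}V$. Theorems 1 and 2 therefore apply to that model too.

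### 3.1 Quantum operators

A linear differential operator $Q$ is a *symmetry operator* if $LQ=Q'L$ for some differential operator $Q'$. It is *trivial* if it acts on solutions as a constant. Mixed derivatives can be eliminated with (3), so we write

$$Q=P+\tilde P+C(u,v),\qquad P=\sum_{j=1}^nA_j(u,v)\partial_u^j,\qquad \tilde P=\sum_{j=1}^n\tilde A_j(u,v)\partial_v^j.\tag{4}$$

We now replace $W$ by $cW$, where $c$ plays the role of $\hbar^{-2}$. Translating $u$ and $v$ by $\ln c$ turns a symmetry operator for $c=1$ into one for every nearby $c$.

Let $P^\sharp=\sum_j\partial_u\circ A_j\partial_u^{j-1}$ and $P_v=\sum_j(\partial_vA_j)\partial_u^j$, and let $P^*$ be the formal adjoint. The symmetry condition is

$$\mathcal E+\tilde{\mathcal E}+C_{uv}=0,\qquad \mathcal E=\partial_u\circ P_v+c\,(P^\sharp\circ W-WP)+C_v\partial_u,\tag{5}$$

where $\tilde{\mathcal E}$ is built from $\tilde P$ with $u$ and $v$ exchanged.

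Since $\mathcal E$ contains only $\partial_u$ and $\tilde{\mathcal E}$ only $\partial_v$, each must be multiplication by a function. For $\mathcal E$, this function equals both $\mathcal E(1)=cP^\sharp(W)$ and $\mathcal E^*(1)=-cP^*(W)-C_{uv}$. The same holds for $\tilde{\mathcal E}$. Inserting these expressions in (5) gives

$$P^\sharp(W)=\tilde P^*(W),\qquad P^*(W)=\tilde P^\sharp(W).\tag{6}$$

To take limits in $c$ we must control the dependence on it. Let $K$ be the field of rational functions of $c$ with coefficients meromorphic in $(u,v)$ on a small bidisc. Let $\mathcal S$ be the space of solutions $(A_j,\tilde A_j,C_u,C_v)$ of (5) with entries in $K$. Here $C_u,C_v$ stand for any pair with $\partial_vC_u=\partial_uC_v$.

**Lemma.** *If (3) has a nontrivial symmetry operator of order at most $n$, then $\mathcal S$ is nonzero and finite-dimensional over $\mathbb C(c)$.*

*Proof.* Let $M$ be the $K[\partial_u,\partial_v]$-module generated by the unknowns in (4), subject to (5). Let $M'$ be the submodule generated by $A_j,\tilde A_j,C_u,C_v$, so that $\mathcal S=\mathrm{Hom}(M',K)$. The translates of the given operator form a solution that is analytic in $(u,v,c)$ and nonzero on $M'$. Hence $M'\ne0$. It suffices to show that $M$ has finite length and that all its composition factors are $K$.

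We use the Laplace basis, a standard tool for hyperbolic equations [14]. For $j\in\mathbb Z$ define $k_j$ and $\omega_j$ by

$$k_0=cW,\qquad\omega_0=1,\qquad k_{j+1}=k_j-(\ln\omega_j)_{uv},\qquad\omega_j=k_j\omega_{j-1}.$$

By induction $k_j=cW+O(1)$ as $c\to\infty$, so no $k_j$ vanishes in $K$. Starting from $\psi_0=\Psi$, the relations

$$\psi_{j+1}=\big(\partial_u-(\ln\omega_j)_u\big)\psi_j,\qquad\partial_v\psi_j=k_j\psi_{j-1}\tag{7}$$

are consistent on solutions. They define a basis related triangularly to $\Psi,\partial_u^j\Psi,\partial_v^j\Psi$. If $Q\Psi=\sum_{|j|\le n}\chi_j\psi_j$, condition (5) becomes

$$\partial_v\chi_{j-1}+\big[\partial_v\circ(\partial_u+(\ln\omega_j)_u)+k_{j+1}-k_0\big]\chi_j+\omega_j^{-1}\partial_u(\omega_{j+1}\chi_{j+1})=0.\tag{8}$$

Filter $M$ by adding the generators $\chi_n,\chi_{n-1},\dots$ one at a time. By (8), each quotient is spanned over $K$ by elements killed by $\partial_v$. Adding $\omega_{-n}\chi_{-n},\ \omega_{1-n}\chi_{1-n},\dots$ gives a second filtration with the same property for $\partial_u$. These properties say that a module is a sum of copies of the simple module $K$ over $K[\partial_v]$ or $K[\partial_u]$, so they pass to subquotients. A common refinement of the filtrations therefore has quotients with both properties.

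Such a quotient is finitely generated, because the ring is Noetherian. Each of its elements satisfies an ordinary differential equation in $u$ and another in $v$. Hence it is finite-dimensional over $K$.

Choose bases $\mathbf e$ and $\mathbf e'$ of the quotient, killed by $\partial_v$ and $\partial_u$ respectively, and write $\mathbf e=G\mathbf e'$. Then $\partial_u\mathbf e=G_uG^{-1}\mathbf e$, and applying $\partial_v$ shows that $G_uG^{-1}$ does not depend on $v$. For generic $v_0$, the basis $G(u,v_0,c)^{-1}\mathbf e$ is thus killed by both derivatives. The quotient is a sum of copies of $K$. ∎

### 3.2 Classification of the potentials

**Theorem 1.** *Suppose that (2) has a nontrivial symmetry operator of order $n$. Then, for some $\kappa\in\mathbb C$ and $1\le r\le n$,*

$$\Big[e^{\kappa\phi}(\partial_\phi+6+\kappa)\,\mathsf p\big(\partial_\phi+6+\tfrac\kappa2\big)+(\partial_\phi-\kappa)\,\mathsf q\big(\partial_\phi-\tfrac\kappa2\big)\Big]V=0.\tag{9}$$

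*Here $\mathsf p,\mathsf q$ are polynomials with the parity of $r-1$, and the larger of their degrees is $r-1$. The operator in (9) is not zero.*

*Proof.* Consider the elements of $\mathcal S$ that are regular at $c=0$. By the Lemma, their values at $c=0$ form a nonzero finite-dimensional complex vector space. The derivation $\partial_u+\partial_v-c\partial_c$ kills $cW$ and so preserves $\mathcal S$. On the values at $c=0$ it acts as $\partial_u+\partial_v$. Choose an eigenvector, with eigenvalue $\mu$.

At $c=0$, equation (5) gives $\partial_vA_j=\partial_u\tilde A_j=C_u=C_v=0$. The eigenvector is therefore

$$P=e^{\mu u}\pi(\partial_u)\partial_u,\qquad\tilde P=e^{\mu v}\tilde\pi(\partial_v)\partial_v,$$

with polynomials $\pi,\tilde\pi$ that are not both zero. Let $r-1$ be the larger degree. The identities (6) hold in $K$, hence at $c=0$, and they give

$$\big(P^\sharp+(-1)^rP^*\big)W=(-1)^r\big(\tilde P^\sharp+(-1)^r\tilde P^*\big)W.$$

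Moreover,

$$P^\sharp+(-1)^rP^*=e^{\mu u}(\partial_u+\mu)\big[\pi(\partial_u)+(-1)^{r-1}\pi(-\partial_u-\mu)\big].$$

The bracket is a polynomial in $\partial_u+\mu/2$ with the parity of $r-1$, and it has degree $r-1$ if $\pi$ does. The same holds for $\tilde P$. In $W\propto e^uV$, the operators $\partial_u$ and $\partial_v$ act on $V$ as $1+\partial_\phi/6$ and $-\partial_\phi/6$. This gives (9) with $\kappa=6\mu$.

The operator in (9) could vanish only if $\kappa=0$ and $(y+6)\mathsf p(y+6)=-y\mathsf q(y)$. The left side would then contain $y^{r-1}$, which parity forbids on the right. ∎

For $r=1$, equation (9) gives the two families of [1],

$$V_I=V_0e^{-\lambda\phi},\qquad V_{II}=V_0e^{\kappa\phi}(1+V_1e^{\kappa\phi})^{-2-6/\kappa}.$$

For $r=2$ it reads

$$\Big[\alpha_1e^{\kappa\phi}(\partial_\phi+6+\kappa)\big(\partial_\phi+6+\tfrac\kappa2\big)+\alpha_2(\partial_\phi-\kappa)\big(\partial_\phi-\tfrac\kappa2\big)\Big]V=0,\tag{10}$$

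with $(\alpha_1,\alpha_2)\ne(0,0)$. We call its solutions the *quadratic class*. This is the class with a quadratic classical integral [9–11].

Condition (10) is also sufficient. Put $A=\alpha_1e^{\kappa u/6}$ and $\tilde A=-\alpha_2e^{\kappa v/6}$. Then (10) is the compatibility condition of

$$C_v=-2AW_u-A_uW,\qquad C_u=-2\tilde AW_v-\tilde A_vW,\tag{11}$$

and $Q=A\partial_u^2+\frac12A_u\partial_u+\tilde A\partial_v^2+\frac12\tilde A_v\partial_v+C$ satisfies (5). Equations (11) also express the conservation of $Ap_u^2+\tilde Ap_v^2+C$.

For $\kappa\alpha_1\alpha_2\ne0$ the general solution of (10) is

$$V=e^{\kappa\phi/2}\Big[V_1\big(1+be^{\kappa\phi/2}\big)^{-2-12/\kappa}+V_2\big(1-be^{\kappa\phi/2}\big)^{-2-12/\kappa}\Big],\qquad b^2=-\alpha_1/\alpha_2,\tag{12}$$

with a logarithmic limit at $\kappa=-6$. In the other cases (10) reduces to an equation with constant coefficients. The class contains $V_I$ and $V_{II}$.

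The next two results are proved in Section 4.

**Theorem 2.** *If (2) has a nontrivial symmetry operator of any order, then at least one of the following holds.*

- *(a) $V$ belongs to the quadratic class.*
- *(b) $V$ is an exponential polynomial.*
- *(c) $V$ solves (9) with rational $\kappa\ne0$ and $\deg\mathsf p=\deg\mathsf q=r-1\ge2$. It is singular at a finite complex value of $\phi$, where (9) has the exponents $0,\dots,r-2$ and $-2-6r/\kappa$.*

**Theorem 3.** *Let the real function $F$, with $F_{,BB}\ne0$, be algebraic over the field generated over $\mathbb C$ by $B$, $\ln B$ and finitely many functions $B^{r_i}$ and $e^{s_jB}$, where $r_i,s_j\in\mathbb C$. Then (2) has a nontrivial symmetry operator of some order if and only if*

$$F=\beta B\ln|B|+f_1B+f_0,\qquad\text{with } f_0=0\ \text{ or }\ \beta\in\{-\tfrac13,\tfrac16\}.$$

For example, no nonlinear polynomial or rational $F$ admits an operator of any order. Neither does $F=f_2B^\nu+f_0$ with $f_2\ne0$ and $\nu\ne0,1$.

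### 3.3 A potential function with a third-order operator

Case (b) cannot be dropped. Consider

$$V=\tfrac54e^{3\phi/2}\big(1-e^{-5\phi/2}\big)^2,\tag{13}$$

which has a Minkowski vacuum at $\phi=0$. Its classical counterpart has a cubic integral, found in [11].

This potential is not in the quadratic class. Its double zero would have to be a singular point of (10) with exponent $2$. That forces $\kappa=-3$ and $V\propto e^{-3\phi/2}(1-e^{-3\phi/2})^2$. By Theorem 1, there is no nontrivial operator of order one or two.

Put $X=-a^{5/2}$ and $Y=(e^\phi/a)^{3/2}$. Then (2) becomes $\Psi_{XY}=U\Psi$ with $U=-(X+Y^{-5/3})^2$. Define

$$Q=\partial_X^3+\xi\,\partial_X-9Y^2\partial_Y,\qquad\xi=6XY-9Y^{-2/3}.\tag{14}$$

For this operator (5) reduces to $\xi_Y=-3U_X$ and $U_{XXX}+(\xi U)_X-9(Y^2U)_Y=0$. Both identities hold.

The function $\Theta=\sigma XY^{2/3}+(\sigma-E)/Y+\sigma^3Y/9$ satisfies

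$$Qe^\Theta=-9Ee^\Theta,\qquad Y^{4/3}(\partial_X\partial_Y-U)e^\Theta=\big(\partial_\sigma^2-\tfrac53\sigma^2+E\sigma\big)e^\Theta.$$

Integration by parts then gives the exact wavefunctions

$$\Psi_E=\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}e^{\Theta}\,\Phi(\sigma)\,d\sigma,\qquad\Phi''=\big(\tfrac53\sigma^2-E\sigma\big)\Phi,\tag{15}$$

with $Q\Psi_E=-9E\Psi_E$. Here $\Phi$ is a parabolic cylinder function. It is entire of order two, so the integral converges for all $a>0$ and all real $\phi$.

## 4. Semi-classical limit

### 4.1 Classical limit

Assume that a nontrivial operator exists, and expand a nonzero element of $\mathcal S$ at $c=\infty$. Give $A_j$ and $\tilde A_j$ the weight $\deg_c+j/2$, and give $C_u,C_v$ the weight $\deg_c$. Let $b_j,\tilde b_j$ and $db_0$ be the coefficients of highest weight. The leading terms of (5) are

$$\partial_vb_{j-2}+W\partial_ub_j+jW_ub_j=0\quad(j\ge2),\qquad(b_1W)_u+(\tilde b_1W)_v=0,$$

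together with the equations with $u$ and $v$ exchanged. They say that $b_0+\sum_j(b_jp_u^j+\tilde b_jp_v^j)$ is a nonconstant first integral on the constraint $p_up_v=W$.

Put $h=e^{-u}p_u^2$, and let a prime denote $d/dx$. After a change of time, Hamilton's equations are

$$\dot u=w,\qquad\dot x=w-h,\qquad\dot h=(w+2w')h.\tag{16}$$

Integrals of bounded degree correspond to Killing tensors of the metric $W\,du\,dv$, so they form a finite-dimensional space. Their even and odd parts are conserved separately. The scaling generator $\partial_u+\partial_v+\frac12(p_u\partial_{p_u}+p_v\partial_{p_v})$ acts on this space. As in [9,11], we use it to choose a homogeneous integral. An eigenvector modulo constants has the form

$$\mathcal I=e^{\tau u}\sum_{i=0}^dg_i(x)h^{m/2-i}+\epsilon u,\qquad m\in\mathbb Z,\quad g_d\ne0.\tag{17}$$

The term $\epsilon u$ can occur only when $\tau=0$ and $m$ is even. Adding a constant, we may then take $m\ge0$. Conservation of $\mathcal I$ means that $g_0$ is constant, say $g_0=1$, and that

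$$g_{i+1}'=wg_i'+\tau wg_i+\big(\tfrac m2-i\big)(w+2w')g_i+\epsilon\,\delta_{2i,m}\,w.\tag{18}$$

In particular, the $g_i$ continue analytically wherever $w$ does. We use three further facts.

**(i)** Suppose that $w+2w'=0\ne w$ at some complex $x_0$. Then $(x_0,w(x_0))$ is a fixed point in the $(x,h)$ plane with $\dot u\ne0$. Hence $\epsilon=0$.

**(ii)** Let $\epsilon=0$ and $R=\sum_ig_ih^{d-i}$. Then $\dot R=\Lambda R$ with $\Lambda=(d-\frac m2)(w+2w')-\tau w$. Setting $h=0$ gives

$$g_d=\mathrm{const}\cdot e^{(d-m/2-\tau)x}\,w^{2d-m}.\tag{19}$$

Thus $d\ge1$ unless $w$ is an exponential. Since $\dot R/R$ has no poles in $h$, every root $h(x)$ of $R$ satisfies

$$(w-h)h'=(w+2w')h.\tag{20}$$

This is Darboux's method of invariant curves. The argument is algebraic, so it also applies to formal solutions of (18).

**(iii)** Exchanging $u$ and $v$ replaces $w(x)$ by $e^{-x}w(-x)$. It preserves the quadratic class and the hypotheses of Sections 4.2 and 4.3. In those sections we may therefore assume $m\ge1$.

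If $\kappa=0$ in (9), or if $\mathsf p$ or $\mathsf q$ vanishes, then $V$ solves an equation with constant coefficients. This is case (b) of Theorem 2. The next two subsections treat the other cases.

### 4.2 Confluent potential functions

Let $e_0=|\deg\mathsf p-\deg\mathsf q|>0$. In one of the variables $z=e^{\pm\kappa\phi}$, equation (9) is a confluent hypergeometric equation. Its only singular points are a regular one at $0$ and an irregular one at $\infty$.

We use the classical asymptotic theory [15]. Every direction at infinity lies in a sector with a basis of solutions of two kinds. Those of the first kind have at most power growth. The others have expansions $\exp(C_jz^{1/e_0})z^\rho(1+\cdots)$ in powers of $z^{-1/e_0}$, with distinct $C_j\ne0$.

Suppose that $V$ is not an exponential polynomial. A solution with power growth in every sector is a finite sum of terms $z^\rho\ln^jz$. Hence in some open sector $w$ has one of the exponential expansions, with $\mathrm{Re}(C_jz^{1/e_0})\to+\infty$.

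By (18), each $g_i/w^i$ has an asymptotic Laurent series in $z^{-1/e_0}$ in this sector. The constants of integration and the term with $\epsilon$ are exponentially smaller. We obtain a formal solution of (18) with $\epsilon=0$ and $g_1\sim mw$. Let $d\ge1$ now denote its last nonzero index.

The roots are $h=\zeta w$, where $\zeta$ is a Puiseux series in $1/z$. By (20),

$$(1-\zeta)\,\zeta'/\zeta=1+\ell\,(1+\zeta),\qquad\ell=w'/w.\tag{21}$$

Here $\zeta'/\zeta$ is bounded and $\ell$ is not, so $\zeta\to-1$. If two solutions differed by $\Delta\neq0$, subtraction would give $\ell\Delta=O(\Delta)$, which is impossible. Thus $R=(h-\zeta w)^d$.

Equation (19) now gives $d\,\zeta'/\zeta=\mathrm{const}+(d-m)\ell$. Therefore $m=d$ and $\zeta'/\zeta$ is constant, so $\zeta=-1$. This contradicts (21). Hence $V$ is an exponential polynomial.

### 4.3 Potential functions with a finite singularity

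Let $\deg\mathsf p=\deg\mathsf q=r-1$. Then (9) is the Fuchsian hypergeometric equation in $e^{\kappa\phi}$. If $V$ is entire in $\phi$, the growth argument above shows that it is an exponential polynomial.

Otherwise a branch of $V$ is singular at a zero $\phi_*$ of the leading coefficient. By parity, $\mathsf p$ and $\mathsf q$ have no term of degree $r-2$. Near $\phi_*$, the coefficients of $\partial_\phi^r$ and $\partial_\phi^{r-1}$ in (9) are therefore proportional, to leading order, to $\kappa(\phi-\phi_*)$ and $6r+(r+1)\kappa$. The exponents are $0,\dots,r-2$ and

$$\gamma=-2-6r/\kappa.$$

If $r\le2$ we are in case (a). If $r\ge3$ and $\kappa$ is rational we are in case (c). So assume that $\kappa\notin\mathbb Q$, and hence $\gamma\notin\mathbb Q$. The exponents $0,\dots,r-2$ then belong to holomorphic solutions [16]. After a translation of $x$,

$$w=w_0(x)+\theta\,w_1(x),\qquad\theta=x^\gamma,$$

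with $w_0,w_1$ holomorphic and $w_1(0)\ne0$. By (18), $g_i\in\mathbb C((x))[\theta,\ln x]$, and $g_i$ has degree at most $i$ in $\theta$.

*The case $\epsilon=0$.* The roots of $R$ are Puiseux series in $x$ with coefficients algebraic over $\mathbb C(\theta,\ln x)$. Orders below refer to explicit powers of $x$. Since $x,\theta,\ln x$ are algebraically independent, the derivative of a term of order $l\ne0$ has order exactly $l-1$.

For a root $h$ put $Z=e^{x/4}(h^{1/2}+wh^{-1/2})$. Equation (20) takes the usual Hamilton–Jacobi form

$$16Z'^2=Z^2-4e^{x/2}w,\qquad h=\tfrac14e^{-x/2}(Z+4Z')^2.\tag{22}$$

If $Z$ had order $l<0$, the two sides of the first equation would have orders $2l-2$ and $2l$. So $Z$ has nonnegative order, and by (22) so has $Z'$. Thus $Z=Z_0+Z_1x+\cdots$ with $Z_0\in\mathbb C$, and

$$4\,(xZ_1)'=\pm\sqrt{E_0-4w_1(0)\theta},\qquad E_0=Z_0^2-4w_0(0).$$

Suppose $E_0\ne0$. Continue $xZ_1$ along the Pochhammer contour around $\theta=0$ and $\theta=E_0/(4w_1(0))$. The functions $x$, $\theta$, $\ln x$ and the square root return to their initial values. However, $xZ_1$ gains a nonzero multiple of

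$$\big(1-e^{2\pi i/\gamma}\big)\,\Gamma(1/\gamma)\big/\Gamma\big(1/\gamma+\tfrac32\big)\ne0.$$

So $xZ_1$ has infinitely many branches over $\mathbb C(x,\theta,\ln x)$, although it is algebraic over this field. Hence $E_0=0$.

The value of $Z_0$ and the sign of the square root determine $Z_1$. They also determine the rest of $Z$. Indeed, suppose two solutions first differed at order $l>1$. Subtracting their equations (22) would give order $l-1$ on the left and at least $l$ on the right.

Since $Z$ and $-Z$ give the same $h$, there are at most two distinct roots,

$$h=\Big(\sqrt{w_0(0)}\pm\sqrt{-w_1(0)\theta}\Big)^2+\cdots.$$

If $w_0(0)=0$ there is only one. Otherwise the two have equal multiplicities, because $g_1$ contains no $\theta^{1/2}$. So $R=R_1^k$, where $R_1$ has degree one or two.

The leading term of $g_d$ is $\pm(w_0(0)+w_1(0)\theta)^d$, so (19) gives $m=d$. It follows that $\mathcal I^{1/k}$ is $Ap_u+\tilde Ap_v$ or $Ap_u^2+\tilde Ap_v^2+C$, with $A\propto e^{\mu u}$ and $\tilde A\propto e^{\mu v}$ for some $\mu$. After squaring in the first case, (11) shows that $V$ is in the quadratic class.

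*The case $\epsilon\ne0$.* Now $\tau=0$ and $m\ge2$. The terms of degree $i$ in $\theta$ of the $g_i$ solve (18) with $\tau=\epsilon=0$ for the potential $\hat w=\theta w_1$. By the previous case, $\hat w$ has an integral with $m=d=1$ and $\tau=0$. Equations (18) and (19) then give

$$g_1'=\tfrac12(\hat w+2\hat w'),\qquad g_1=\mathrm{const}\cdot e^{x/2}\hat w.$$

These force $\hat w+2\hat w'=0$, which is false. This completes the proof of Theorem 2. ∎

### 4.4 Polynomial potential functions

We show that there is no nontrivial operator if $w$ is a polynomial of degree $k\ge2$.

The zeros of $w$ account for at most $k-1$ of the $k$ zeros of $w+2w'$. By (i), $\epsilon=0$, and by (18), $R\in\mathbb C[x,h]$. A root satisfies $h'/h=O(1/x)$ at infinity. Equation (20) then gives $h/w\to\infty$ and $h'\sim-w$, so every root grows like $x^{k+1}$.

The difference $\Delta$ of two distinct roots satisfies

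$$\frac{\Delta'}{\Delta}=\frac{w\,(w+2w')}{(h_1-w)(h_2-w)}=O(x^{-2}).$$

So $\Delta$ is not constant and has a finite nonzero limit. The discriminant of the square-free part of $R$ is then a nonzero constant, and all the roots are polynomials. This makes $\Delta$ a bounded nonconstant polynomial, which is impossible.

There is thus a single root $h$, a polynomial of degree $k+1$. By (19), $h=\mathrm{const}\cdot w^{1+1/k}$. At a zero of $w$ we have $h/w\to0$, and the residue of $h'/h$ in (20) gives $1+1/k=2$. This contradicts $k\ge2$.

### 4.5 Exponential potential function with a cosmological constant

Let $w=1+z$ with $z=e^{kx}$ and real $k\ne0$. We show that a nontrivial operator requires $k=-\frac12$ or $k=1$. Suppose $k\ne-\frac12$. Then $z=-1/(1+2k)$ gives a fixed point as in (i), so $\epsilon=0$.

By (18), $R\in\mathbb C[x,z,h]$. A nonzero root of $R|_{z=0}$ would solve (20) with $w=1$, that is, $\ln h-h=x+\mathrm{const}$. No algebraic function does so, and hence $R|_{z=0}=h^d$. The derivative of $R$ with respect to the explicit $x$ also solves $\dot R=\Lambda R$. Its leading coefficient in $h$ is therefore constant, and it vanishes at $z=0$. So this derivative is zero and $R\in\mathbb C[z,h]$.

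Let $R_1$ be an irreducible factor of $R$, monic of degree $s\ge1$ in $h$. Then $\dot R_1=\Lambda_1R_1$, where $\Lambda_1$ does not depend on $h$. Equation (20) fixes the behaviour of its roots at both ends:

- At $z=0$ they vanish like $z^{1/k}$. In particular $k>0$.
- At $z=\infty$ a root $h\sim z^\rho$ satisfies $(1-h/w)k\rho\to1+2k$. This forces $\rho=1$.

The constant term of $R_1$ divides (19). It is therefore a multiple of $z^j(1+z)^{s-j}$, where $j=s/k$ is an integer with $1\le j\le s$. Hence $k\ge1$ and $\Lambda_1=sw+(s-j)w'$. At the fixed point, $\Lambda_1=(s+j)w/2$.

The eigenvalues of the $(x,h)$ flow at this point are $\varrho w/2$, where

$$\varrho^2+\varrho=2(1+2k).$$

Their ratio is negative. At such a point, the only invariant analytic branches are two smooth transverse separatrices [17]. Since $R_1$ is square-free, $\Lambda_1$ there equals zero, one eigenvalue, or their sum. As $s+j>0$, it must be the positive root $\varrho$.

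But $s+j=j(k+1)\ge k+1$. Thus $(k+1)(k+2)\le2(1+2k)$, which means $k\le1$. Therefore $k=1$.

### 4.6 The function $F(B)$

We now prove Theorem 3. Let $\mathbb K$ be the algebraic closure of

$$\mathbb C(\ln B,B^{r_1},\dots,B^{r_k},e^{s_1B},\dots,e^{s_lB}),\qquad r_1=1.$$

We may take the $r_i$ linearly independent over $\mathbb Q$, and likewise the $s_j$. The field $\mathbb K$ contains $\phi$ and $V$, and it is closed under $\partial_\phi=F_{,BB}^{-1}\partial_B$. Its transcendence degree is at most $k+l+1$.

Ax's theorem [18] states that if functions $y_1,\dots,y_j$ are $\mathbb Q$-linearly independent modulo constants, then $\mathbb C(y_i,e^{y_i})$ has transcendence degree at least $j+1$.

Suppose first that $e^{\lambda\phi}\in\mathbb K$ for some $\lambda\ne0$. Applied to $r_i\ln B$, $s_jB$ and $\lambda\phi$, Ax's theorem gives $\phi=\beta\ln B+\beta'B+\mathrm{const}$. Then $F\in\mathbb C(B,\ln B)$, and the same argument with $l=0$ gives $\beta'=0$. Hence

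$$F=\beta B\ln|B|+f_1B+f_0,\qquad V=V_0e^{\phi/\beta}-f_0.$$

For $f_0=0$ this is $V_I$. For $f_0\ne0$, complex translations reduce it to Section 4.5 with $k=1/(6\beta)$, so $\beta=-\frac13$ or $\beta=\frac16$. Conversely, these two potentials solve (10) with $\alpha_2=0$ and with $\kappa=-6$ and $\kappa=-12$ respectively.

Suppose now that no $e^{\lambda\phi}$ with $\lambda\ne0$ lies in $\mathbb K$. If $\kappa\ne0$, the two terms of (9) must vanish separately. For any $\kappa$, then, $V$ is an exponential polynomial. Its component with exponent $\lambda$ is obtained from $V$ by an operator with constant coefficients, so it lies in $\mathbb K$. Only $\lambda=0$ can occur. Since $V_{,\phi\phi}\ne0$, the potential is a polynomial of degree at least two, which Section 4.4 excludes. ∎

## 5. Conclusions

We extended the symmetry analysis of the WdW equation of $T+F(B)$ cosmology from point symmetries to operators of any finite order. The two families of [1] are the first-order case of the hypergeometric equation (9). The quantum problem imposes this linear condition at every order, although the classical condition is already nonlinear at degree three.

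For Lagrangians that are algebraic in powers, exponentials and the logarithm of $B$, the classification is complete. Only the $B\ln|B|$ models have a symmetry operator, and a cosmological constant is allowed for exactly two values of the coupling.

For a general analytic potential, the classification is complete outside cases (b) and (c) of Theorem 2. Inside those cases we have not determined all the potentials that admit an operator. The model (13), with the wavefunctions (15), shows that case (b) contains solvable theories beyond the quadratic class. We know no such example in case (c).
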